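# A Simple Proof of the Worst-case Redundancy of Optimal Binary AIFV Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binary AIFV codes are lossless codes with two code trees and a decoding delay of at most two bits. Hu, Yamamoto and Honda showed that the worst-case redundancy of the optimal codes is 1/2, and they determined it for each value $p_{\max}\ge 1/2$ of the largest symbol probability. Their proof modifies a Huffman tree and rests on the sibling property. In this paper, both results are derived from one short induction that does not involve Huffman codes. We split the source from the root downward in the manner of Fano, and use a master node whenever one symbol has more than two thirds of the probability. The same tree also yields their bound 1/4 for $p_{\max}<1/2$ and the worst-case redundancy $1/m$ of binary AIFV-$m$ codes for $m\le4$.

## I. Introduction

Among uniquely decodable Fixed-to-Variable length (FV) codes with one code tree, the Huffman code [1] has the least average length. Its redundancy can nevertheless be arbitrarily close to 1. The binary Almost Instantaneous FV (AIFV) codes of Yamamoto, Tsuchihashi and Honda [2] do better by switching between two trees and placing some symbols on internal nodes.

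Hu, Yamamoto and Honda [3] proved that the worst-case redundancy of optimal binary AIFV codes is $\frac12$, and found its exact value for every $p_{\max}\ge\frac12$. They also introduced AIFV-$m$ codes, with $m$ trees, and obtained the value $\frac1m$ for $m\le4$. The case $m=5$ was treated later in [4], and a source with redundancy above $\frac1m$ is reported for $m=12$ in [5].

The proof in [3] starts from a Huffman tree, orders its nodes by Gallager's sibling property [6], and converts certain sibling pairs into master nodes. The redundancy is written as a sum over all pairs, which is divided into three groups and bounded by telescoping. This is done for two codes, each with its own stationary distribution. Tightness is obtained by examining all pairs of trees on three symbols.

The contribution of this paper is a simpler proof of these theorems. Suppose that a master node is charged $c\ge\frac14$ extra bits. We show that every source has a tree whose average length, charges included, exceeds the entropy by at most $c$ (Lemma 2). The tree is built from the root, and the induction has two cases of one line each. The value $\frac12$ and the exact curve in $p_{\max}$ then follow without the sibling property, stationary probabilities or an enumeration of trees. A second induction on the same tree gives the bound $\frac14$ for $p_{\max}<\frac12$. For AIFV-$m$ codes, a symbol-by-symbol inequality replaces the analysis of Markov chain loops in [3], and convexity replaces the comparison of plotted curves.

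Several ingredients come from earlier work.

- Top-down splitting is due to Fano [7], and weight-balanced trees were analyzed by Rissanen [8] and Horibe [9]. Lemma 2 is modeled on the bound $1-p_{\min}$ for the redundancy of Fano codes, due to Krajči, Liu, Mikeš and Moser [10]. Szewczyk [11] analyzes Fano codes by an induction that tracks both extreme probabilities, as our Lemma 3 does.
- Charging for master nodes comes from the algorithms for constructing optimal codes [2], [12].
- From [3] we take the placement of a heavy symbol above a light subtree, the chord bound (4), the top levels of the code trees, and the worst-case source.

The new observation is that master nodes remove exactly the badly balanced Fano splits. This lowers the constant in the Fano bound from 1 to $\frac14$, even after each master node has been charged $\frac14$. No redundancy bound from these papers is used.

Section II gives the definitions and an averaging identity. Section III states the theorems, Section IV proves them, and Section V concludes.

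## II. Preliminaries

A source $X$ is memoryless, with alphabet $\mathcal X=\{1,\dots,K\}$, $K\ge2$, and probabilities $p_1\ge\dots\ge p_K>0$. We write $p=p_{\max}=p_1$ and $q=1-p$. Logarithms have base 2, and $h$ is the binary entropy function. A node of a binary tree is named by the string that leads to it from the root.

### A. Binary AIFV codes

A *slave node* has one child and carries no symbol. A *master node* $v$ has the single child $v0$, which is a slave node with child $v00$. A *code tree* assigns each symbol to its own leaf or master node, whose name is the codeword.

A *binary AIFV code* is a pair of code trees $(T_0,T_1)$ in which the root of $T_1$ has two children and the node $0$ of $T_1$ is a slave node with child $01$. The encoder starts in $T_0$. It moves to $T_0$ after using a leaf and to $T_1$ after using a master node. Such a code is uniquely decodable with a delay of at most two bits [2].

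Let $L_T$ be the average codeword length of a tree $T$, and let $M_T$ be the total probability of the symbols on its master nodes. The trees visited by the encoder form a Markov chain. With stationary probabilities $P(T_i)$, the average code length is

$$L_{\rm AIFV}=\sum_i P(T_i)L_{T_i}.$$

The redundancy of an optimal code is $r_{\rm AIFV}=\min L_{\rm AIFV}-H(X)$. The *worst-case redundancy* over a class of sources is the supremum of $r_{\rm AIFV}$ over that class.

### B. Binary AIFV-$m$ codes

This extension [3] is needed only for Theorems 4 and 5. A slave node $v$ is *slave-0* or *slave-1* according as its child is $v0$ or $v1$. Symbols are now assigned to master nodes of *degree* $k\in\{0,\dots,m-1\}$. Degree 0 means a leaf. For degree $k\ge1$, the node $v$ has the single child $v0$, the nodes $v0,\dots,v0^k$ are slave-0, and $v0^{k+1}$ is not.

A *binary AIFV-$m$ code* consists of trees $T_0,\dots,T_{m-1}$ such that $0^i$ is a slave-1 node of $T_i$ for each $i\ge1$. The encoder starts in $T_0$ and moves to $T_k$ after using a node of degree $k$. Average length and optimal redundancy are defined as before, and the latter is denoted by $r_{{\rm AIFV}\text{-}m}$.

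Every two-tree code constructed below becomes an AIFV-$m$ code when unused trees $T_2,\dots,T_{m-1}$ are added. For example, $T_i$ may be a prefix code tree attached at $0^i1$.

### C. An averaging identity

Suppose that $T_i$ encodes $x$ with $\ell_i(x)$ bits and then sends the encoder to the tree with index $k_i(x)$. Given real *charges* $c_0=0,c_1,\dots,c_{m-1}$, put

$$\Lambda_i=\sum_x p_x\bigl[\ell_i(x)+c_{k_i(x)}-c_i\bigr].\tag{1}$$

For a binary AIFV code with $c_1=c$, this reads

$$\Lambda_0=L_{T_0}+cM_{T_0},\qquad \Lambda_1=L_{T_1}+cM_{T_1}-c.$$

**Lemma 1.** *For any charges, $\min_i\Lambda_i\le L_{\rm AIFV}\le\max_i\Lambda_i$.*

**Proof.** Under a stationary distribution, the current tree and the next tree have the same expected charge. Hence $\sum_iP(T_i)\Lambda_i=L_{\rm AIFV}$. ∎

## III. Worst-case redundancy of optimal binary AIFV codes and their extended codes

### A. Binary AIFV codes

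The first two theorems are the main results of [3], where they are Theorem 4 and Corollary 1.

**Theorem 1.** *For $\frac12\le p<1$, the worst-case redundancy of optimal binary AIFV codes over sources with $p_{\max}=p$ is*

$$f(p)=\begin{cases}p^2-2p+2-h(p),&\frac12\le p\le\frac{\sqrt5-1}{2},\\[4pt] \dfrac{-2p^2+p+2}{1+p}-h(p),&\frac{\sqrt5-1}{2}\le p<1.\end{cases}$$

**Theorem 2.** *Over all sources, the worst-case redundancy of optimal binary AIFV codes is $\frac12$.*

The next theorem contains [3, Theorem 5], which is the case $p_{\max}<\frac12$. It is not needed for Theorems 1 and 2.

**Theorem 3.** *If $p_{\max}\le\frac23$, then $r_{\rm AIFV}\le\frac14$.*

### B. Binary AIFV-$m$ codes

The following two theorems recover [3, Theorems 6–9].

**Theorem 4.** *For every $m\ge2$ and every source,*

$$\frac1m-H(X)\;\le\; r_{{\rm AIFV}\text{-}m}\;\le\;\frac1m+\Bigl(m+1-\frac2m\Bigr)q-h(q).$$

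*In particular, on a fixed alphabet the redundancy tends to $\frac1m$ as $p_{\max}\to1$, so the worst-case redundancy is at least $\frac1m$.*

**Theorem 5.** *For $m=3$ and $m=4$, the worst-case redundancy of optimal binary AIFV-$m$ codes is $\frac1m$.*

## IV. Proofs of Theorems 1–5

We begin with three bounds on $h$. We have $h(0)=0$, $h(\frac12)=1$ and $h(\frac13)=\log3-\frac23>\frac{11}{12}$, the last because $3^{12}>2^{19}$. Since $h$ is concave and symmetric about $\frac12$, comparison with its chords gives

$$h(x)\ge2x\qquad(0\le x\le\tfrac12),\tag{2}$$

$$h(x)\ge\tfrac{11}{4}x\qquad(0\le x\le\tfrac13),\tag{3}$$

$$1-h(x)\le\tfrac14|2x-1|\qquad(\tfrac13\le x\le\tfrac23).\tag{4}$$

We now define a code tree $U$ by recursion on $K$, allowing $K=1$. For a nonempty set $S\subseteq\mathcal X$, let $U_S$ denote the tree built for the conditional distribution on $S$.

**Procedure 1 (Construction of $U$).** If $K=1$, then $U$ is a single leaf. Otherwise apply one of the following rules.

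- **(M)** If $p>\frac23$, make the root a master node carrying symbol 1. Attach $U_B$ at $00$, where $B=\{2,\dots,K\}$.
- **(S)** If $p\le\frac23$, let $k$ be the least index with $2(p_1+\dots+p_k)+p_k\ge1$. Attach $U_A$ at $0$ and $U_B$ at $1$, where $A=\{1,\dots,k\}$ and $B=\mathcal X\setminus A$.

In rule (S), put $s=P(A)$ and $d=|2s-1|$. The split is balanced in the sense that

$$d\le\min\{p_k,\tfrac13\}.\tag{5}$$

Indeed, if $k=1$, then $\frac13\le p\le\frac23$, so $d\le\frac13\le p$. If $k\ge2$, then $p_k\le p<\frac13$. The choice of $k$ gives $1-2s\le p_k$, and its minimality gives $2s-1<2p_k-p_{k-1}\le p_k$. This proves (5). In particular, $B$ is nonempty, so the recursion is well defined.

**Example 1.** For the probabilities $(0.45,0.3,0.2,0.05)$, rule (S) is applied twice and rule (M) once. The codewords are $0$, $10$, $11$ and $1100$, and $11$ is a master node.

Define the *excess* of $U$ at charge $c$ by

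$$e_c=L_U+cM_U-H(X).$$

Let $e_c(S)$ be $P(S)$ times the excess of $U_S$ for the conditional distribution on $S$. The chain rule for entropy gives

$$e_c=2q+cp-h(q)+e_c(B)\qquad\text{under (M)},\tag{6}$$

$$e_c=1-h(s)+e_c(A)+e_c(B)\qquad\text{under (S)}.\tag{7}$$

**Lemma 2.** *We have $e_{1/4}\le\frac14(1-p_K)$. Consequently, $L_U+cM_U\le H(X)+c$ for every $c\ge\frac14$.*

**Proof.** We use induction on $K$. For $K=1$ both sides are zero. For a proper subset $S$, the induction hypothesis says that $e_{1/4}(S)\le\frac14\bigl(P(S)-\min_{x\in S}p_x\bigr)$.

Under (M), relations (6) and (2) give

$$4e_{1/4}\le p+(q-p_K)=1-p_K.$$

Under (S), relations (7), (4) and (5) give

$$4e_{1/4}\le p_k+(s-p_k)+(1-s-p_K)=1-p_K.$$

Finally, $e_c=e_{1/4}+(c-\frac14)M_U\le c$, because $M_U\le1$. ∎

This lemma is all that we need to know about $U$ for the two main theorems.

**Proof of Theorem 1.** Put

$$c=\max\Bigl\{q,\frac{p}{1+p}\Bigr\}\in\bigl[\tfrac13,\tfrac12\bigr],\qquad F=1+q-cp.$$

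Since $c=q$ exactly when $p\le\frac{\sqrt5-1}2$, substitution shows that $f(p)=F-h(p)$. The two differences

$$(1+cq)-F=c-q,\qquad (2q+c)-F=c(1+p)-p$$

are nonnegative, and one of them is zero. Thus

$$F=\min\{1+cq,\;2q+c\}.\tag{8}$$

*Upper bound.* Let $B=\{2,\dots,K\}$, and let $H_B$ be the entropy of the conditional distribution on $B$, so that $H(X)=h(p)+qH_B$. By Lemma 2, the average length of $U_B$, charges included, is at most $H_B+c$. This gives the last column of the following table.

| Tree | Node of symbol 1 | Root of $U_B$ | Upper bound on $\Lambda_i-qH_B$ |
|---|---|---|---|
| $T_0$, first choice | leaf $1$ | $0$ | $p+q(1+c)=1+cq$ |
| $T_0$, second choice | root (master) | $00$ | $cp+q(2+c)=2q+c$ |
| $T_1$ | leaf $1$ | $01$ | $p+q(2+c)-c=F$ |

Choose the $T_0$ that attains the minimum in (8). Lemma 1 gives $L_{\rm AIFV}\le F+qH_B$, and hence $r_{\rm AIFV}\le F-h(p)$.

*Lower bound.* Take the source with probabilities $p$, $q-\delta$ and $\delta$, where $0<\delta<q/2$, and take any binary AIFV code. Let the *cost* of a symbol in a tree $T$ be its depth, plus $c$ if it is on a master node. Let $u\le v$ be the costs of symbols 1 and 2, in increasing order. Since $p\ge q$,

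$$L_T+cM_T\ge(1-\delta/q)(pu+qv),\qquad pu+qv=(p-q)u+q(u+v).$$

We bound $pu+qv$ using the fact that symbol 3 also needs a node.

- Suppose that $T=T_0$ and one of the two symbols is at the root. Then $u=c$. The other symbol is at or below $00$ and cannot be the leaf $00$, so $v\ge2+c$. Thus $pu+qv\ge2q+c\ge F$.
- Suppose that $T=T_0$ and neither symbol is at the root. Then $u\ge1$. The two symbols cannot be the leaves $0$ and $1$, so $u+v\ge2+c$. Thus $pu+qv\ge1+cq\ge F$.
- Suppose that $T=T_1$. The only node of depth below 2 that can carry a symbol is $1$, so $u\ge1$ and $v\ge2$. The two symbols cannot be the leaves $1$ and $01$, so $u+v\ge3+c$. Thus $pu+qv\ge1+q+cq=F+c$.

Hence $\Lambda_0$ and $\Lambda_1$ are both at least $F-(F+c)\delta/q$. By Lemma 1, so is the average length of every code. As $\delta\to0$, this bound tends to $F$ and $H(X)$ tends to $h(p)$. ∎

**Proof of Theorem 2.** For $p\ge\frac12$, Theorem 1, (8) and (2) give

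$$r_{\rm AIFV}\le 2q+\tfrac12-h(q)\le\tfrac12.\tag{9}$$

For $p\le\frac23$, the root of $U$ has two subtrees. Let $T_0=U$, and form $T_1$ by attaching the more probable subtree at $1$ and the other at $01$. Then $L_{T_1}\le L_{T_0}+\frac12$ and $M_{T_1}=M_{T_0}$. With $c=\frac12$ we therefore have $\Lambda_1\le\Lambda_0$, and Lemma 1 gives

$$r_{\rm AIFV}\le e_{1/2}.\tag{10}$$

By Lemma 2, this is at most $\frac12$. The bound cannot be improved, since $f(p)\to\frac12$ as $p\to1$. ∎

This completes the proof of the main results. For Theorem 3, we estimate the right side of (10) more closely. For a nonempty set $S$, put

$$D(S)=\max\Bigl\{0,\;3\max_{x\in S}p_x-2P(S)\Bigr\}.$$

Then $D(S)\le P(S)$, and $D(S)$ is positive only if one symbol has more than two thirds of the probability of $S$.

**Lemma 3.** *We have $4e_{1/2}\le1+D(\mathcal X)-2p_K$.*

**Proof.** We again use induction on $K$, both sides being zero for $K=1$. For a proper subset $S$, the induction hypothesis says that $4e_{1/2}(S)\le P(S)+D(S)-2\min_{x\in S}p_x$.

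Under (M), relations (6), (3) and $D(B)\le q$ give

$$4e_{1/2}\le8q+2p-11q+(2q-2p_K)=1+(3p-2)-2p_K,$$

as required. Under (S), we have $D(\mathcal X)=0$, and (7), (4) and (5) give

$$4e_{1/2}\le1-2p_K+\bigl[d+D(A)+D(B)-2p_k\bigr].$$

It remains to show that the bracket is at most zero.

If $k\ge2$, every probability is below $\frac13$, so $D(S)\le\max\{0,1-2P(S)\}$ for every $S$. The sets $A$ and $B$ have probabilities $\frac{1\pm d}2$ in some order. Hence $D(A)+D(B)\le d$, and (5) applies.

If $k=1$, then $D(A)=p_k=p$, so we need $d+D(B)\le p$. When $D(B)=0$, this follows from (5). Otherwise put $t=\min\{p,q\}$. Since $d=1-2t$ and $p_2\le t$,

$$d+D(B)\le(1-2t)+(3t-2q)\le1-q=p.\qquad∎$$

**Proof of Theorem 3.** If $p\le\frac23$, then $D(\mathcal X)=0$. Apply (10) and Lemma 3. ∎

We turn to AIFV-$m$ codes.

**Proof of Theorem 4.** Use the charges $c_0=0$ and $c_k=1-\frac km$ for $1\le k\le m-1$.

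*Lower bound.* We claim that, for any code, every bracket in (1) is at least $\frac1m$. If $\ell_i(x)\ge1$, this holds because all charges lie in $[0,1-\frac1m]$. If $\ell_i(x)=0$, the root of $T_i$ is a master node, and its degree $k$ is positive since $K\ge2$. For $i=0$, the bracket is $c_k\ge\frac1m$. For $i\ge1$, the node $0^i$ is slave-1, which forces $k<i$, and the bracket is $\frac{i-k}m\ge\frac1m$. Lemma 1 now gives $L_{\rm AIFV}\ge\frac1m$.

*Upper bound.* Take $B$ and $H_B$ as in the proof of Theorem 1, and use the following trees.

| Tree | Node of symbol 1 | Root of $U_B$ |
|---|---|---|
| $T_0$ | root, of degree $m-1$ | $0^m$ |
| $T_1$ | leaf $1$ | $01$ |
| $T_i$, $2\le i\le m-1$ | root, of degree $i-1$ | $0^i1$ |

In every tree, the bracket of symbol 1 in (1) equals $\frac1m$, and $U_B$ is attached at depth at most $m$. The symbols of $U_B$ have degree 0 or 1, so Lemma 2 applies with $c=c_1=1-\frac1m$. It gives

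$$\Lambda_i\le\frac pm+q\Bigl(m+H_B+1-\frac1m\Bigr)\qquad\text{for all } i.$$

Apply Lemma 1 and subtract $H(X)=h(q)+qH_B$ to obtain the stated bound. Finally, on a fixed alphabet $H(X)\to0$ as $p\to1$, so both bounds tend to $\frac1m$. ∎

**Proof of Theorem 5.** By Theorem 4, it suffices to prove $r_{{\rm AIFV}\text{-}m}\le\frac1m$. We use $h(\frac13)>\frac{11}{12}$ and $h(\frac1{10})=0.468\ldots>\frac9{20}$.

- If $q\ge\frac13$, the two-tree code of Theorem 3 has redundancy at most $\frac14\le\frac1m$.
- If $\frac1{10}\le q\le\frac13$, the two-tree code behind (9) has redundancy at most $2q+\frac12-h(q)$. This function is convex and is at most $\frac14$ at both endpoints, hence throughout the interval.
- If $q\le\frac1{10}$, concavity gives $h(q)\ge\frac92q\ge(m+1-\frac2m)q$ for $m\le4$. The upper bound of Theorem 4 is then at most $\frac1m$. ∎

## V. Conclusion

We have reproved the redundancy theorems of Hu, Yamamoto and Honda with a code tree built from the root. The value $\frac12$ and the exact curve for $p_{\max}\ge\frac12$ rest on one inequality, $L_U+cM_U\le H(X)+c$ for $c\ge\frac14$. A second estimate for the same tree gives the bound $\frac14$ and, with it, the cases $m=3$ and $m=4$. The argument does not determine the exact worst-case redundancy for each $p_{\max}<\frac12$. It would be interesting to know whether a finer choice of split can do so.
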